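\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Dirac--Kerr Fine Structure Through Seventh Order, Uniformly in the Quantum Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Dirac particle bound to a subextremal Kerr black hole and prove that its levels are governed by the ratio $\epsilon=\alpha_G/(j+1/2)$. Here, $\alpha_G=G\,m_e M/(\hbar c)$ is the gravitational fine-structure constant and $j$ is the total angular momentum. Whenever $\epsilon$ lies below a fixed constant, there is a full Rydberg series of long-lived states, however large $\alpha_G$ may be. The energies have an expansion in $\epsilon$ whose remainder is bounded uniformly in all quantum numbers, and the widths are exponentially small in $j$. For all $j\geq 3/2$ we evaluate the energies in closed form through order $\alpha_G^7$, two orders beyond the known hyperfine splitting. The new terms include the quadrupole moment of the black hole and the mixing of the two spin orientations by frame dragging. A circular Rydberg state serves as a numerical example.
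\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A Dirac particle in the field of a heavy mass $M$ forms a gravitational analogue of the hydrogen atom. Jentschura~\cite{Je} expressed its relativistic level shifts in terms of $\alpha_G$. From a Foldy--Wouthuysen Hamiltonian for the Schwarzschild field, he obtained a fine-structure formula of order $\alpha_G^4$ in which levels of equal $n$ and $j$ are split.

If the central mass is a black hole, the levels acquire widths. These were estimated by Ternov, Gaina and Chizhov~\cite{TGC} and computed numerically in Refs.~\cite{La,DD}. Dolan and Dempsey~\cite{DD} derived the complete $\alpha_G^4$ term, which differs from that of Ref.~\cite{Je} for a reason recalled below. The most advanced analytic result known to us is due to Yang \emph{et al.}~\cite{Ya}. They extend the matching scheme of Ref.~\cite{Ch} to Kerr--Newman black holes and reach the hyperfine term of order $\alpha_G^5$. These expansions are formal. They refer to $\alpha_G\to0$ at fixed quantum numbers and carry no remainder estimates.

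We go further for the Kerr metric in two respects. First, we calculate the terms of order $\alpha_G^6$ and $\alpha_G^7$, with their full dependence on the rotation. Second, we prove that the states exist, and we bound the remainder of the expansion at any order below that of the width. The bounds require only that $\alpha_G/(j+1/2)$ be small. They therefore cover the whole range from the light gravitational atom to classical orbits around a macroscopic black hole.

Our quantization condition has the Sommerfeld form also used in Ref.~\cite{Ya}. Its effective angular momentum is, up to small errors, a monodromy exponent, as in Refs.~\cite{MST,Ca}. The idea of quantizing by a contour integral of a Riccati solution goes back to Refs.~\cite{Du,LP}. Here we estimate that integral uniformly under the centrifugal barrier, and we use the same estimate for the angular equation.

In Sec.~\ref{sec2}, we derive the fine-structure formula and state its range of validity as a theorem. The proof is given in Sec.~\ref{sec3}, with three lemmas proved in Appendices~\ref{appa} and~\ref{appb}. Section~\ref{sec4} contains an example. We set $\hbar=c=m_e=1$ and write $\alpha$ for $\alpha_G$, so that $GM=\alpha$. Recoil and radiative corrections are not included.

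\section{Dirac--Kerr Fine Structure}
\label{sec2}

Let $a=\chi\alpha$, with $|\chi|<1$, be the Kerr parameter. For a mode proportional to $e^{\ii\mu\varphi-\ii Et}$, the Dirac equation separates~\cite{Cha,Pa}. In the conventions of Eqs.~(37)--(40) of Ref.~\cite{DD}, one has
\begin{align}
\label{rad}
\sqrt\Delta\,\bigl(\partial_r\mp\ii K/\Delta\bigr)R_{1,2}&=(\lambda\pm\ii r)\,R_{2,1}\,,\\
\label{ang}
\bigl[\partial_\theta+\tfrac12\cot\theta\pm(aE\sin\theta-\mu\csc\theta)\bigr]S_{1,2}&=(\pm\lambda+a\cos\theta)\,S_{2,1}\,.
\end{align}
Here $K=E(r^2+a^2)-a\mu$ and $\Delta=r^2-2\sigma\alpha r+a^2$, with $\sigma=1$. The separation constant $\lambda$ is the eigenvalue of Eq.~\eqref{ang} that reduces to the Dirac quantum number $\varkappa$ at $a=0$, continued analytically in $E$. As usual, $j=|\varkappa|-\frac12$, $\ell=|\varkappa+\frac12|-\frac12$ and $|\mu|\le j$. A \emph{quasibound state} is a solution of Eq.~\eqref{rad} that is ingoing at the horizon and decays at infinity.

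We introduce the isotropic radius $z$ and new components $g$ and $f$,
\begin{equation}
r=z+\sigma\alpha+\frac{b^2}{4z}\,,\quad
\sqrt\Delta=z-\frac{b^2}{4z}\,,\quad
b^2=\sigma\alpha^2-a^2\,,\quad
g=\ii(R_1-R_2)\,,\quad f=-(R_1+R_2)\,.
\end{equation}
With $D=z\,\partial_z$, the radial equation becomes
\begin{equation}
\label{sys}
Dg=-\lambda g+Pf\,,\qquad Df=\lambda f-Qg\,,\qquad
P=\frac{K}{\sqrt\Delta}+r\,,\qquad Q=\frac{K}{\sqrt\Delta}-r\,.
\end{equation}
The angular equation is the same system with $\sigma=0$. To see this, put $z=-\frac{\ii}{2}a\,e^{\ii\theta}$ and $(R_1,R_2)=\sqrt{\sin\theta}\,(S_1,-\ii S_2)$.

For $\sigma=1$, the decaying solution behaves as $g\sim e^{-kz}z^N$, where
\begin{equation}
\label{N}
k=\sqrt{1-E^2}\,,\qquad N=\gamma/k\,,\qquad \gamma=\alpha(1-2k^2)\,.
\end{equation}
We use $N$ as the spectral parameter, on the branch $k\approx\alpha/N$. Inversion gives
\begin{equation}
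\label{EN}
E=1-\frac{\alpha^2}{2N^2}+\frac{15\alpha^4}{8N^4}-\frac{145\alpha^6}{16N^6}+O\Bigl(\frac{\alpha^8}{N^8}\Bigr)\,.
\end{equation}

For generic $\lambda$, Eq.~\eqref{sys} has a formal solution in which $g$ is $z^\nu$ times a Laurent series, with $\nu$ close to $\ell+1$. We show in Sec.~\ref{sec3} that the conditions
\begin{equation}
\label{rule}
\nu\big|_{\sigma=0}=\ell+1\,,\qquad N=n-\ell-1+\nu\big|_{\sigma=1}
\end{equation}
determine $\lambda$ and $E$ with controlled errors. The remaining task in this section is algebraic, and $\varkappa$ may be treated as a generic number.

We count $a$, $k$ and $1/z$ as being of order $\alpha$ and omit terms of order $\alpha^6$. Then
\begin{equation}
\frac{P}{(1+E)z}=1+\frac{\alpha(1+2E)}{(1+E)z}+\frac{2\alpha^2E-a\mu}{(1+E)z^2}\,.
\end{equation}
Put $g=(P/z)^{1/2}\Psi$, which leaves $\nu$ unchanged, and $h=DP/P$. Eliminating $f$ gives
\begin{equation}
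\frac{z^2\Psi''}{\Psi}=\Bigl(\lambda+\frac h2\Bigr)^2-\frac{Dh}2-PQ-\frac14
=k^2z^2-2\gamma z+v_0+\frac{v_1}z+\frac{v_2}{z^2}+\frac{v_3}{z^3}\,,
\end{equation}
with
\begin{subequations}
\label{v}
\begin{align}
v_0&=\lambda(\lambda+1)+2a\mu E-\tfrac12a^2(1+E^2)-\alpha^2\bigl(6-\tfrac{15}2k^2\bigr)\,,\\
v_1&=\alpha\bigl[-(\lambda+1)\bigl(\tfrac32-\tfrac18k^2\bigr)+a\mu(4-2k^2)+\tfrac12(a^2-17\alpha^2)\bigr]\,,\\
v_2&=a\mu\bigl(\lambda+\tfrac32\bigr)\bigl(1+\tfrac14k^2\bigr)-a^2\mu^2+\alpha^2\bigl(\tfrac14\lambda+\tfrac{15}{16}+4a\mu\bigr)\,,\\
v_3&=-\tfrac34\,\alpha a\mu\,(3\lambda+7)\,.
\end{align}
\end{subequations}
A constant shift of $z$ removes $v_1$ and replaces the other coefficients by
\begin{equation}
v_0'=v_0+\frac{\gamma v_1}{v_0}-\frac{\gamma^2v_1^2}{2v_0^3}\,,\qquad
v_2'=v_2-\frac{3v_1^2}{4v_0}\,,\qquad
v_3'=v_3-\frac{2v_1v_2}{v_0}\,.
\end{equation}

What remains is a Coulomb equation with a perturbation of order $\alpha^3$, so first-order perturbation theory suffices. The change in $\nu(\nu-1)$ is the constant term of the perturbation multiplied by $\Pi=1+\Pi_1z+\cdots$, where $z\Pi$ is the product of the two Frobenius solutions of the Coulomb equation. The third-order differential equation for this product gives the Kramers recursion
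$i(4v_0'+1-i^2)\Pi_i=4\gamma(2i-1)\Pi_{i-1}-4k^2(i-1)\Pi_{i-2}$. Thus
\begin{equation}
\label{nu}
\nu(\nu-1)=v_0'+v_2'\Pi_2+v_3'\Pi_3\,,\quad
\Pi_1=\frac{\gamma}{v_0'}\,,\quad
\Pi_2=\frac{6\gamma\Pi_1-2k^2}{4v_0'-3}\,,\quad
\Pi_3=\frac{5\gamma\Pi_2-2k^2\Pi_1}{3(v_0'-2)}\,.
\end{equation}

The case $\sigma=0$ follows by setting $\alpha=0$ at fixed $a$. The first condition in Eq.~\eqref{rule} then fixes $v_0$ through fifth order and $\lambda$ through third order, which is all that is needed:
\begin{align}
v_0&=\varkappa(\varkappa+1)+\frac{2k^2\,v_2|_{\alpha=0}}{(2\varkappa-1)(2\varkappa+3)}-\alpha^2\bigl(6-\tfrac{15}2k^2\bigr)\,,\\
\lambda&=\varkappa+\frac{a^2-2a\mu}{2\varkappa+1}+\frac{4a^2\mu(a-\mu)}{(2\varkappa+1)^3}-\frac{16a^3\mu^3}{(2\varkappa+1)^5}+\frac{2\varkappa\,a\mu k^2}{4\varkappa^2-1}\,.
\end{align}
To leading order, $v_3'=-9\alpha a\mu(\varkappa-1)(\varkappa+2)/(4\varkappa)$, which cancels the denominator of $\Pi_3$. We insert these results into Eq.~\eqref{nu}, where $k^2$ may now be replaced by $\alpha^2/n^2$. The outcome is $\nu(\nu-1)=\ell(\ell+1)+\sum_{i=2}^5c_i\alpha^i$, with
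\begin{subequations}
\label{c}
\begin{align}
c_2={}&-\frac{3(4\varkappa+1)}{2\varkappa}\,,\qquad
c_3=\frac{4\chi\mu\,(4\varkappa-1)}{\varkappa(4\varkappa^2-1)}\,,\\
c_4={}&-\frac{136\varkappa^3+70\varkappa^2-27\varkappa-9}{8\varkappa^3(\varkappa+1)(2\varkappa-1)}
+\frac1{n^2}\left[\frac{15}2+\frac{2(3\varkappa-1)}{\varkappa(2\varkappa-1)}\right]\nonumber\\
&+\frac{\chi^2}{2\varkappa(\varkappa+1)}\left[1-\frac{12\mu^2}{4\varkappa^2-1}
-\frac3{2\varkappa+1}\left(1-\frac{4\mu^2}{(2\varkappa+1)^2}\right)\right],\\
c_5={}&\frac{6\chi\mu}{\varkappa(2\varkappa+1)(2\varkappa-1)^2(2\varkappa+3)}
\Biggl[\frac{80\varkappa^4+108\varkappa^3-24\varkappa^2-13\varkappa+3}{\varkappa^2(\varkappa+1)}\nonumber\\
&\qquad-\frac{32\varkappa^3+36\varkappa^2-16\varkappa+1}{n^2}
+\frac{4\chi^2(2\varkappa-1)\left[(2\varkappa+1)^2-4\mu^2\right]}{(\varkappa+1)(2\varkappa+1)^4}\Biggr].
\end{align}
\end{subequations}
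Hence $N=n+\sum_i d_i\alpha^i$, where
\begin{equation}
\label{d}
d_2=\frac{c_2}{2\ell+1}\,,\quad
d_3=\frac{c_3}{2\ell+1}\,,\quad
d_4=\frac{c_4-d_2^2}{2\ell+1}\,,\quad
d_5=\frac{c_5-2d_2d_3}{2\ell+1}\,.
\end{equation}
By Eq.~\eqref{EN}, the energies are
\begin{align}
\label{main}
E_{n\varkappa\mu}={}&1-\frac{\alpha^2}{2n^2}
+\alpha^4\left(\frac{d_2}{n^3}+\frac{15}{8n^4}\right)+\alpha^5\,\frac{d_3}{n^3}
+\alpha^6\left(\frac{d_4}{n^3}-\frac{3d_2^2}{2n^4}-\frac{15d_2}{2n^5}-\frac{145}{16n^6}\right)\nonumber\\
&+\alpha^7\left(\frac{d_5}{n^3}-\frac{3d_2d_3}{n^4}-\frac{15d_3}{2n^5}\right)
+O\!\left(\frac{\alpha^8}{n^3|\varkappa|^5}\right),\qquad j\geq\frac32\,.
\end{align}
To state the range of validity, we abbreviate
\begin{equation}
L=|\varkappa|\,,\qquad \tau=\operatorname{sgn}\varkappa\,,\qquad
\epsilon=\alpha/L\,,\qquad q=2\ell+2j+2=4L+\tau\,.
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Fix $\chi_0<1$ and $p\geq1$. There are constants $\epsilon_0,C>0$, depending only on $\chi_0$ and $p$, such that the following holds for $|\chi|\le\chi_0$, all $\varkappa$ and $\mu$, and $0<\alpha\le\epsilon_0L$.}
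\begin{enumerate}
\item[(i)] \emph{The half strip $\re N\geq\frac34L$, $|\im N|\le e^{-CL}$ contains one quasibound state $N_n=n+O(L\epsilon)$ for each integer $n\geq\ell+1$, and no others.}
\item[(ii)] \emph{Its energy satisfies $|\im E|\le\alpha^2n^{-3}(C\epsilon)^q$.}
\item[(iii)] \emph{If $q>p$, then $|N_n-n-\sum_{2\le i<p}d_i\alpha^i|\le CL\epsilon^p$, where the $d_i$ are the coefficients of the formal solution of Eq.~\eqref{rule}.}
\end{enumerate}
\emph{In particular, for $p=6$, Eq.~\eqref{main} holds with an error constant independent of $n$, $\varkappa$, $\mu$, $\chi$ and $\alpha$.}\medskip

For $j=1/2$, the theorem gives Eq.~\eqref{main} through $\alpha^6$ for $P_{1/2}$ states and through $\alpha^4$ for $S_{1/2}$ states. The errors are $O(\alpha^{7-\eta}/n^3)$ and $O(\alpha^{5-\eta}/n^3)$, respectively, for any $\eta>0$. The widths of these states set in at $\alpha^7$ and $\alpha^5$. In general, the power of $\alpha$ in (ii) is that of the formal width formulas~\cite{TGC,DD}.

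For $n=2$, we find
\begin{subequations}
\begin{align}
E_{2S_{1/2}}={}&1-\frac{\alpha^2}8-\frac{57\alpha^4}{128}+\cdots\,,\\
E_{2P_{1/2}}={}&1-\frac{\alpha^2}8-\frac{25\alpha^4}{128}+\frac{\chi\mu\,\alpha^5}6
-\left(\frac{2227}{3072}+\frac{\chi^2}{108}\right)\alpha^6+\cdots\,,\\
E_{2P_{3/2}}={}&1-\frac{\alpha^2}8-\frac{13\alpha^4}{128}+\frac{\chi\mu\,\alpha^5}{20}
-\left(\frac{559}{3072}-\frac{\chi^2}{48}+\frac{7\chi^2\mu^2}{540}\right)\alpha^6
+\chi\mu\left(\frac5{24}-\frac{\chi^2(9-4\mu^2)}{2430}\right)\alpha^7+\cdots\,.
\end{align}
\end{subequations}

The coefficient $d_2=-3/(2L)-3/(2\ell+1)$ is that of Ref.~\cite{DD}. Reference~\cite{Je} has $4$ in place of the second $3$. The difference in the energy is the expectation value of $\alpha^2/(2z^2)$, the second-order term of the lapse function, which is absent from a Hamiltonian linear in $G$. The $(n,j)$ degeneracy is still lifted, by $3\alpha^4/[2n^3j(j+1)]$.

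The coefficient $d_3$ agrees with Eq.~(67a) of Ref.~\cite{Ya}. The $1/n^2$ terms of $c_4$ and $c_5$ come from the energy dependence of lower orders and are accessible to the calculation in that paper. The one in $c_5$ agrees with its Eq.~(64). The other terms of $c_4$ and $c_5$ lie beyond it.

The $\chi^2$ term of $c_4$ has a simple interpretation. The first two terms in its bracket give the expectation value of the Kerr quadrupole potential. The third is the repulsion between the levels $j=\ell\pm1/2$ caused by frame dragging. It is of order $(\alpha^5)^2/\alpha^4$ and is therefore as large as the quadrupole shift.

\section{Quantization Condition and Error Bounds}
\label{sec3}

We fix small numbers $\delta$, $\delta'$ and $\epsilon_0$, in this order. The letter $C$ and the $O$ symbols denote bounds that may depend on $\chi_0$, $p$, $\delta$ and $\delta'$, but on nothing else. The constant in $O(\delta)$ is independent of $\delta$ and $\delta'$. We use the scaled quantities
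\begin{equation}
x=\frac{\epsilon z}{L}\,,\qquad \beta=\frac k\epsilon\,,\qquad u=\frac{f}{\epsilon g}\,,\qquad
z_1=\frac\alpha{\delta^2}\,,\qquad z_2=\frac{\delta^4L}{\epsilon}\,.
\end{equation}
The region $z_1\le|z|\le z_2$ lies under the centrifugal barrier.

Call a nonzero solution of Eq.~\eqref{sys} \emph{admissible} if
\begin{equation}
X\equiv\tau\,(|f|^2-|g|^2)\geq0
\end{equation}
at a starting point with $|z|=z_1$. We measure $\arg z$ from that point, which for $\sigma=1$ is $z_1$ itself. Let $\mathcal R$ be the slit annulus $\delta'z_2\le|z|\le z_2$, $|\arg z|\le\pi$. Values on its two banks $\arg z=\pm\pi$ carry a superscript $\pm$. Define the period
\begin{equation}
\Phi=\frac1{2\pi\ii}\int_{z_2e^{-\ii\pi}}^{z_2e^{\ii\pi}}d\ln g\,,
\end{equation}
taken along the outer circle.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\sigma\in\{0,1\}$, $|\beta|\le3$ and $|\lambda-\varkappa|\le\delta L$. Admissible solutions have the following properties.}
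\begin{enumerate}
\item[(a)] \emph{On $\mathcal R$, $g\ne0$ and $D\ln g=(\ell+1)[1+O(\delta)]$. If $\sigma=1$, then $\re u^\pm\le-1/4$.}
\item[(b)] \emph{$\Phi=\ell+1+\tau(\lambda-\varkappa)+O(L\epsilon)$. If $q>p$, the last term equals $L\sum_{1\le i<p}\phi_i\epsilon^i+O(L\epsilon^p)$. The $\phi_i$ are bounded holomorphic functions of $\lambda/L$ and $\beta$, and they are the coefficients of the formal exponent $\nu$.}
\item[(c)] \emph{If $\lambda=\varkappa+O(L\epsilon)$, then $|u^+-u^-|\le(C\epsilon)^q$. The same bound holds on $\mathcal R$ for the difference between the functions $u$ of two admissible solutions.}
\end{enumerate}

\noindent\textbf{Lemma 2.} \emph{The angular eigenvalue is holomorphic for $|\beta|<3$ and obeys $\lambda=\varkappa+O(L\epsilon)$. For $a\neq0$, its eigenfunction is admissible and has $\Phi=\ell+1$.}

\medskip\noindent\textbf{Lemma 3.} \emph{There is a constant $C_1$ such that the ingoing solution is holomorphic in $N$, and admissible, for $\re N\geq\frac23L$ and $|\im N|\le e^{-C_1L}$.}\medskip

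From now on, $\sigma=1$, $\lambda$ is the angular eigenvalue, and $N$ lies in the sector $|N|\geq L/2$, $|\arg N|\le\pi/8$. There $\beta=(L/N)[1+O(\epsilon^2)]$. We need the standard asymptotic theory of an irregular singular point of rank one (Chap.~7 of Ref.~\cite{Ol}). A solution decaying at $+\infty$ has $g\sim\text{const}\cdot e^{-kz}z^N$ uniformly for $|\arg z|\le\pi$. Likewise, there is a solution $(g_d,f_d)$ decaying at $-\infty$, holomorphic in $N$, with $g_d\sim e^{kz}(-z)^{-N}$ uniformly for $|\arg(-z)|\le\pi$. These asymptotic forms may be differentiated.

On the negative axis $z\le-z_2$, we have
\begin{equation}
\frac{\epsilon P}{L}=(1+E)x+O(\epsilon^2)\,,\qquad
\frac{Q}{\epsilon L}=1-\frac{\beta^2x}{1+E}+O(\epsilon)\,.
\end{equation}
Hence $\re P<0<\re Q$, and $|\re P\,\re Q|\geq\delta^4L^2/2>(\im\lambda)^2$. It follows that
\begin{equation}
D\re(\bar gf)=|f|^2\re P-|g|^2\re Q-2\im\lambda\,\im(\bar gf)<0\,.
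\end{equation}
On the whole ray we thus have $\re u_d>0$ and, by Lemma 1(a), $\re u^\pm<0$. In particular, $g_d$ and $g^\pm$ have no zeros there.

For an admissible solution, we can now define an exact version of the exponent,
\begin{equation}
\label{nuexact}
\tilde\nu=\Phi+\frac1{2\pi\ii}\ln\frac{u_d-u^+}{u_d-u^-}\bigg|_{z=-z_2}\,,
\end{equation}
with the principal logarithm. Lemma 1 gives $|\tilde\nu-\Phi|\le(C\epsilon)^q$. The Wronskians
$W_\pm=g^\pm f_d-f^\pm g_d=\epsilon g^\pm g_d\,(u_d-u^\pm)$
are constant, and $W_+/W_-=e^{2\pi\ii\tilde\nu}$.

\medskip\noindent\textbf{Proposition.} \emph{An admissible solution decays at $+\infty$ if and only if $N-\tilde\nu$ is a nonnegative integer.}\medskip

\noindent\emph{Proof.} Suppose it decays. Apply the argument principle to $g$ in the slit region $|z|>z_2$. The large circle contributes $N$, and the small circle contributes $-\Phi$. Along the banks, $g^+/g^-$ is a constant multiple of $(u_d-u^-)/(u_d-u^+)$, a ratio of two numbers in the right half plane that tends to $1$. The banks therefore contribute $\Phi-\tilde\nu$. So $N-\tilde\nu$ is the number of zeros of $g$.

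Conversely, let $N-\tilde\nu$ be a nonnegative integer. Continue $(g_d,f_d)$ to the positive axis through the upper and lower half planes, obtaining $Y_+$ and $Y_-$. In
\begin{equation}
Z=e^{-\ii\pi N}Y_+-e^{\ii\pi N}Y_-
\end{equation}
the growing terms cancel, so $Z$ decays at $+\infty$. Its Wronskian with the given solution is $e^{-\ii\pi N}W_+-e^{\ii\pi N}W_-=0$. It remains to show that $Z\neq0$.

If $Z=0$, then $H=e^{-kz}(-z)^Ng_d$ is single-valued and holomorphic for $|z|>b/2$, with $H(\infty)=1$. Its winding number on any circle free of zeros is then at most zero. We calculate this number on $|z|=\delta'z_2$. Continue $g_d$ from the upper bank into $\mathcal R$, and put $\zeta=(2\ell+1)\,g\,g_d/(W_+P)$. Equation~\eqref{sys} and Lemma 1(a) give
\begin{equation}
D\zeta=(2D\ln g-D\ln P)\,\zeta+2\ell+1=(2\ell+1)\bigl\{[1+O(\delta)]\,\zeta+1\bigr\}\,.
\end{equation}
At $z_2e^{\ii\pi}$, we have $|\zeta|\le12\,\delta^{-4}$, because $|u_d-u^+|\geq1/4$. Integrate inward along straight lines in $\ln z$, whose slopes are at most one if $\delta'<e^{-2\pi}$. On the inner circle this yields
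\begin{equation}
|\zeta+1|\le O(\delta)+(1+12\,\delta^{-4})\sqrt{\delta'}<1/2\,.
\end{equation}
So $\arg\zeta$ changes by less than $\pi/3$ along that circle, while $P$ winds once. By Lemma 1(c), the period of $g$ on the inner circle is $\tilde\nu+O((C\epsilon)^q)$. The winding number of $H$ is therefore within $1/2$ of $N-\tilde\nu+1\geq1$, a contradiction. \hfill$\square$\medskip

\noindent\emph{Proof of the theorem.} Let $\tilde\nu_0(N)$ belong to an admissible solution with fixed real initial data at $z_1$. It is holomorphic in the sector. It is real for real $N$, since then $W_-=\overline{W_+}$. By Lemmas 1 and 2, $\tilde\nu_0=\ell+1+O(L\epsilon)$. Cauchy's estimate gives $|d\tilde\nu_0/dN|\le C\epsilon<1/2$ on the half strip of Lemma 3. For each $n\geq\ell+1\geq L$, the equation $N=n-\ell-1+\tilde\nu_0(N)$ thus has a real root $N_n^0=n+O(L\epsilon)$.

Let $\tilde\nu$ belong to the ingoing solution. By the proposition, the quasibound states in the half strip are exactly the roots of
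\begin{equation}
\label{exact}
N=n-\ell-1+\tilde\nu(N)\,,\qquad n\geq\ell+1\,.
\end{equation}
Since $D\ln g=-\lambda+\epsilon Pu$ and $\epsilon P=O(L)$ on $\mathcal R$, Lemma 1(c) gives $|\tilde\nu-\tilde\nu_0|\le(C\epsilon)^q$. As $q\geq3L$, this is less than $\frac12e^{-C_1L}$ for small $\epsilon_0$. By Rouch\'e's theorem, Eq.~\eqref{exact} has exactly one root in the disk $|N-N_n^0|<e^{-C_1L}$. Moreover, any root in the half strip obeys $|N-N_n^0|\le2(C\epsilon)^q$ and so lies in that disk. This proves (i). Part (ii) follows from $dE/dN=O(\alpha^2/n^3)$.

Now let $q>p$. By Lemma 1(b), Lemma 2 and Eq.~\eqref{exact}, both conditions~\eqref{rule} hold for the truncated formal exponent, up to $O(L\epsilon^p)$. For $a=0$ the first condition is simply $\lambda=\varkappa$. We solve the two conditions by iteration for $\lambda/L$ and $(N-n)/L$. The $\phi_i$ and their derivatives are uniformly bounded, and $L\,d\beta/dN=O(1)$. Each iteration therefore gains a factor $O(\epsilon)$, uniformly, which proves (iii). The coefficients are rational in $\varkappa$ for each sign $\tau$, and regular at the values in question, so the generic calculation of Sec.~\ref{sec2} applies. Inserting (iii) into Eq.~\eqref{EN} and using $n\geq L$ gives the remainder in Eq.~\eqref{main}. \hfill$\square$

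\section{Numerical Example}
\label{sec4}

Reference~\cite{Je} considers an electron in the circular state $n=10$, $\ell=9$, bound to a black hole of $10^{-11}$ Earth masses, for which $\alpha=0.11489$. We allow the black hole to rotate and take $j=\mu=19/2$. Then $\varkappa=-10$ and $\epsilon\approx0.0115$. Equation~\eqref{main} becomes
\begin{equation}
E=1-\frac{\alpha^2}{200}-\frac{183\,\alpha^4}{1520000}
+10^{-6}\left[20.551\,\chi\,\alpha^5-(5.869+0.501\,\chi^2)\,\alpha^6+2.042\,\chi\,\alpha^7\right]+\cdots\,.
\end{equation}
The contributions are as follows:
\begin{center}
\begin{tabular}{cc}
\hline
Order & Contribution (eV)\\
\hline
$\alpha^2$ & $-33.725$\\
$\alpha^4$ & $-1.072\times10^{-2}$\\
$\alpha^5$ & $2.10\times10^{-4}\,\chi$\\
$\alpha^6$ & $-(6.90+0.59\,\chi^2)\times10^{-6}$\\
$\alpha^7$ & $2.8\times10^{-7}\,\chi$\\
\hline
\end{tabular}
\end{center}
The scale $\alpha^8/(n^3L^5)$ of the remainder is $1.6\times10^{-10}$\,eV. We have not evaluated $\epsilon_0$ and $C$, so these numbers show the size of the terms and are not a certified enclosure.

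The theorem also allows $\alpha$ and $L$ to tend to infinity together. For the states with $n=\ell+1$ and $\mu=j$, at fixed $\epsilon$, Eq.~\eqref{main} gives
\begin{equation}
E\to1-\frac{\epsilon^2}2-\frac98\,\epsilon^4+2\chi\,\epsilon^5
-\left(\frac{81}{16}+\frac{\chi^2}2\right)\epsilon^6+18\chi\,\epsilon^7+O(\epsilon^8)\,.
\end{equation}
This is the energy of a circular equatorial Kerr geodesic, expanded in its inverse angular momentum.

\section{Conclusions}
\label{sec5}

Our main results are the fine-structure formula~\eqref{main}, with the coefficients~\eqref{c} and~\eqref{d}, and the theorem of Sec.~\ref{sec2}. At any coupling, every channel with $j+1/2\geq\alpha_G/\epsilon_0$ carries a full Rydberg series, and a single error constant serves for all these channels and all $n$. The label $n-\ell-1$ counts the zeros of the large component in a slit complex domain. By Lemma 1(c), the boundary condition at the horizon affects $N$ only at order $\epsilon^{2\ell+2j+2}$, as long as the solution is admissible.

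The limits of the result are as follows. The black hole is neutral, and the constants may deteriorate as it approaches extremality. Completeness is proved only in a thin half strip around the real axis. For $S_{1/2}$ states, we confirm the known fourth-order term but add no higher one, because the horizon enters at fifth order.

\appendix

\section{Solutions Under the Barrier}
\label{appa}

We prove Lemma 1. Put $t_1=\sqrt x$ and $t_2=\sqrt{\alpha/z}$, so that $t_1t_2=\epsilon$ and $D=\frac12(t_1\partial_1-t_2\partial_2)$. With $w=(\sigma-\chi^2)t_2^4/4$ and $E=(1-\beta^2t_1^2t_2^2)^{1/2}$, one has
\begin{subequations}
\begin{align}
\mathcal P\equiv\frac{t_2P}L&=t_1\bigl[1+E+\sigma t_2^2+(1-E)w\bigr]+t_2^2\,\Xi\,,\\
\mathcal Q\equiv\frac Q{t_2L}&=\Xi-t_1\left[\sigma+\frac{\beta^2t_1^2}{1+E}+\frac{(1+E)w}{t_2^2}\right],\\
\Xi&=\frac{2\sigma Et_1(1+\sigma t_2^2+w)-\chi\mu t_2/L}{1-w}\,.
\end{align}
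\end{subequations}
These functions of $(t_1,t_2)$ are odd, holomorphic and uniformly bounded for $|t_1|,|t_2|\le1/2$. Up to cubic terms, $\mathcal P=2t_1$ and $\mathcal Q=\sigma t_1-\chi\mu t_2/L$. Under the barrier, $|t_1|\le\delta^2$ and $|t_2|\le\delta$, so $\mathcal P=O(\delta^2)$ and $\mathcal Q=O(\delta)$.

For $\tau=-1$, set $U=f/(t_2g)$ and $(\mathcal A,\mathcal B)=(-\mathcal Q,-\mathcal P)$. For $\tau=1$, set $U=t_2g/f$ and $(\mathcal A,\mathcal B)=(\mathcal P,\mathcal Q)$. In both cases,
\begin{equation}
\label{ric}
DU=-\Lambda U+L(\mathcal A+\mathcal BU^2)\,,\qquad
\Lambda=\tau\bigl(2\lambda+\tfrac12\bigr)=\frac q2+L\,O(\delta)\,.
\end{equation}
The component in the denominator of $U$ has the logarithmic derivative $\tau\lambda-L\mathcal BU$.

Admissibility means $|U|\le\delta^\tau$ at the starting point. We follow the spirals along which $\ln z$ increases by $(1+\ii\vartheta)s$, with $|\vartheta|\le1$. On the circle $|U|=\delta^\tau$, we have $|\mathcal A/U|+|\mathcal BU|=O(\delta)$, so $|U|$ decreases there. Hence $|U|\le\delta^\tau$ along every spiral, up to $|z|=z_2$. The spirals cover the region $e^\pi z_1\le|z|\le z_2$, $|\arg z|\le\pi$.

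Assume $q>p$. (The statements that do not involve $p$ follow from the case $p=1$.) Then $q-p\geq 2cL$ for some $c>0$ depending only on $p$, and $2\re\Lambda-p\geq cL$ for small $\delta$. We construct an approximate solution $U^{(p)}=\sum_{0\le i<p}t_2^iU_i(t_1)$ by comparing powers of $t_2$ in Eq.~\eqref{ric}. Writing $\mathcal A_0$ and $\mathcal B_0$ for the values at $t_2=0$, we obtain
\begin{subequations}
\begin{align}
U_0(t)&=2L\int_0^1s^{2\Lambda-1}\,(\mathcal A_0+\mathcal B_0U_0^2)(st)\,ds\,,\\
U_i(t)&=2L\int_0^1s^{2\Lambda-i-1}\,(2\mathcal B_0U_0U_i+F_i)(st)\,ds\,.
\end{align}
\end{subequations}
Here $F_i$ is a polynomial in $U_0,\dots,U_{i-1}$ with bounded holomorphic coefficients. The integral operators have norm at most $2/c$, and $\mathcal A_0,\mathcal B_0=O(t_1)$. The equations are therefore contractions on a disk in $t_1$ whose radius depends only on $p$. Their solutions are uniformly bounded and holomorphic in $t_1$, $\lambda/L$ and $\beta$. The function $U^{(p)}$ is odd in $(t_1,t_2)$, and it solves Eq.~\eqref{ric} up to $O(L|t_2|^p)$.

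The error $y=U-U^{(p)}$ obeys
\begin{equation}
Dy=\bigl[-\Lambda+L\mathcal B\,(U+U^{(p)})\bigr]\,y+O(L|t_2|^p)\,,\qquad
\mathcal B\,(U+U^{(p)})=O(\delta)\,.
\end{equation}
Along a spiral, the source decays at the rate $p/2$, and the homogeneous solution decays at a rate of at least $p/2+cL/4$. Variation of constants gives $|y|\le C|t_2|^p$, which is $O(\epsilon^p)$ on $\mathcal R$.

The linear term of $U_0$ is $\sigma Lt_1/(2\lambda)$ for $\tau=-1$ and $2Lt_1/(2\lambda+1)$ for $\tau=1$. On $\mathcal R$, this gives
\begin{equation}
u=\frac U{t_1}=-\frac\sigma2+O(\delta)\quad(\tau=-1)\,,\qquad
u=\frac1{t_1U}=\frac{2\lambda+1}{2Lx}\,[1+O(\delta)]\quad(\tau=1)\,.
\end{equation}
Since $D\ln g=-\lambda+L[2x+O(\epsilon^2)]\,u$, part (a) follows.

For (b), integrate $\tau\lambda-L\mathcal BU$ around the circle. Replacing $U$ by $U^{(p)}$ costs $O(L\epsilon^p)$. The function $\mathcal BU^{(p)}$ is even, so it contains only integer powers of $z$, and the integral selects the terms $(t_1t_2)^i=\epsilon^i$. Their coefficients are the $-\phi_i$. For $\tau=1$, passing from $f$ to $g$ adds $1+O(\epsilon^p)$ to the period. For generic $\lambda$, the recursion for the Taylor coefficients of the $U_i$ continues to all orders and produces the formal solution of Sec.~\ref{sec2}. This identifies the $\phi_i$ and proves (b).

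For (c), the difference $y$ of two solutions $U$ and $\tilde U$ obeys $Dy=[-\Lambda+L\mathcal B(U+\tilde U)]\,y$. Integrate along a ray from $|z|=e^\pi z_1$. Both solutions are bounded by $1/\delta$, and $\mathcal B=O(|t_1|+|t_2|)$ has a bounded integral with respect to $\ln|z|$. Thus $|y|\le e^{CL}|t_2|^{2\re\Lambda}$. With $2\re\Lambda=q+O(L\epsilon)$ and $q\geq3L$, this is at most $(C\epsilon)^q$ on $\mathcal R$. The same argument compares the two banks, because Eq.~\eqref{ric} is invariant under $(t_1,t_2,U)\to-(t_1,t_2,U)$. \hfill$\square$

\section{Boundary Conditions at the Poles and at the Horizon}
\label{appb}

Along any ray in the $z$ plane, Eq.~\eqref{sys} implies
\begin{equation}
\label{cone}
DX\geq\bigl(2\tau\re\lambda-|Q+\bar P|\bigr)\,T\,,\qquad T=|f|^2+|g|^2\,.
\end{equation}

\noindent\emph{Proof of Lemma 2.} The case $a=0$ is trivial. Otherwise, take $\sigma=0$, $|\beta|<3$, $|\lambda-\varkappa|\le\delta L$, and the solution regular at $\theta=0$. Both $f$ and $g$ vanish at that point. Follow the ray $\theta=-\ii s$, $s>0$, up to $|z|=z_1$. The term $\mu/\sin\theta$ is imaginary and cancels in $Q+\bar P$, and the other terms are $O(L\epsilon)$. By Eq.~\eqref{cone}, the solution is admissible.

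Its period $\Phi$ is holomorphic in $\lambda$ and $\beta$. By Lemma 1(b) and Rouch\'e's theorem, the equation $\Phi=\ell+1$ has a unique root $\lambda_*(\beta)$ in the disk. This root is holomorphic and equals $\varkappa+O(L\epsilon)$.

For real $\beta$, the angular operator is self-adjoint with simple eigenvalues~\cite{BSW}. The $a$-dependent terms have norm at most $|a|(1+|E|)$, so the eigenvalue $\lambda$ lies in the disk. By Frobenius theory at the two poles, its eigenfunction has the form
\begin{equation}
S_{1,2}=(1-\cos\theta)^{|\mu\mp1/2|/2}\,(1+\cos\theta)^{|\mu\pm1/2|/2}\times(\text{entire function of }\cos\theta)\,.
\end{equation}
Since $|\mu|+1/2$ is an integer, $\sqrt{\sin\theta}\,S_{1,2}$ is single-valued on $|z|=z_2$. So $\Phi$ is an integer. Let $\alpha\to0$ with $\varkappa$, $\chi$ and $\beta$ fixed. Then $\Phi$ varies continuously and tends to $\ell+1$, so it equals $\ell+1$ throughout. Thus $\lambda=\lambda_*$ for real $\beta$. The eigenvalue condition is holomorphic in $\lambda$ and $E$, so $\lambda_*$ is an eigenvalue for complex $\beta$ as well. \hfill$\square$

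\medskip\noindent\emph{Proof of Lemma 3.} Let $\sigma=1$, $|\beta|<2$ and $|\im\beta|<1/L$. Put $s=\ln(2z/b)$, which vanishes at the horizon $r_+$, and $\Omega=K(r_+)/b$. Then $|\im\Omega|\le1/4$. On any bounded interval of $s$, we have $K/\sqrt\Delta=\Omega/s+O(L)$, where we use $|\chi|\le\chi_0$. The ingoing solution is $(R_1,R_2)=s^{-\ii\Omega}(y_1,y_2)$, where
\begin{equation}
y_1(s)=\int_0^s\Bigl(\frac s{s'}\Bigr)^{2\ii\Omega}(\mathcal My)_1(s')\,ds'\,,\qquad
y_2(s)=1+\int_0^s(\mathcal My)_2(s')\,ds'\,,
\end{equation}
with a matrix $\mathcal M=O(L)$. The first kernel is bounded by $(s/s')^{1/2}$, so the iteration converges. At any fixed $z/\alpha$ outside the horizon, the solution is holomorphic in $\beta$ and bounded by $e^{CL}$.

Choose $z_0=C_0\alpha$, with $C_0$ independent of $\delta$, such that $|P|+|Q|\le L/2$ on $[z_0,z_1]$. This is possible because $P,Q=O(\alpha L/z)+O(z)$ there. For real $\beta$, flux conservation gives $|R_2|^2-|R_1|^2=1$, and hence $T\geq2$. Also $T\geq-X$. Equation~\eqref{cone} then yields $DX\geq LT\geq\frac12L(2-X)$, and so
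\begin{equation}
2-X(z_1)\le\bigl(2+e^{C'L}\bigr)\,(z_0/z_1)^{L/2}\,,
\end{equation}
with $C'$ independent of $\delta$. Since $z_0/z_1=C_0\delta^2$, we obtain $X(z_1)\geq1$ for small $\delta$.

By Cauchy's estimate, the $\beta$ derivatives of $f(z_1)$ and $g(z_1)$ are at most $e^{CL}$ near the real axis. Therefore $X(z_1)\geq0$ persists for $|\im\beta|\le e^{-CL}$, with a larger $C$. Finally, $|\im\beta|\le C|\im N|$ on the half strip. \hfill$\square$

\end{document}
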